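\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\bS}{\mathbf S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\vt}{\mathbin{\overline\otimes}}

\title{Universality of the multivariable Schur-Horn problem\\ in type II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Majorization describes the diagonals of a hermitian operator in a type II$_1$ factor. Massey and Ravichandran showed that for commuting tuples it does so only approximately, and asked what the obstructions to an exact theorem are. We show that they contain an embedding problem for II$_1$ factors. There is a fixed joint distribution for a commuting $18$-tuple $\bS$ with the following property. Every separable II$_1$ factor $\N$ determines a candidate diagonal, majorized by $\bS$, which is attained in a given masa of a separable II$_1$ factor $\M$ if and only if $\N\vt\RR$ embeds in $\M$ or in its opposite algebra. Moreover, for every such masa, the sections of the set of diagonals of $\bS$ by segments and cubes are exactly the analytic sets. In particular this set is never Borel. We also show that the problem is undecidable, already in the hyperfinite factor $\RR$.
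\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Schur and Horn, a vector is the diagonal of a hermitian matrix with prescribed eigenvalues exactly when it is majorized by the list of eigenvalues. The possible diagonals therefore form a convex set, cut out by explicit inequalities.

Kadison \cite{Kad} and Arveson and Kadison \cite{AK} raised the same question for a type II$_1$ factor $\M$ with trace $\tau$. The diagonal is now the trace preserving conditional expectation $E$ onto a masa $\A\subset\M$. For a commuting tuple of hermitians $\bS=(S_1,\dots,S_n)$, let $\OO(\bS)$ be the norm closure of its joint unitary orbit. It consists of all commuting hermitian tuples in $\M$ with the same joint distribution as $\bS$. The \emph{diagonals} of $\bS$ are the elements of $E(\OO(\bS))$. Every diagonal $\bA$ is \emph{majorized} by $\bS$, written $\bA\prec\bS$, in the sense that
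\[
\tau(f(\bA))\le\tau(f(\bS))\quad\text{for every convex } f:\mathbb R^n\to\mathbb R .
\]
See \cite{AM} for equivalent definitions.

For $n=1$, Ravichandran \cite{Rav} proved the converse, following partial results such as \cite{DFHS}. So the answer in one variable depends neither on the masa nor on the factor. For general $n$, Massey and Ravichandran \cite{MR} proved the converse when both tuples have finite spectrum, and deduced that
\begin{equation}\label{eq:approx}
\overline{E(\OO(\bS))}^{\,\|\cdot\|}=\{\bA\in\A^n:\ \bA\prec\bS\}.
\end{equation}
Kennedy and Skoufranis \cite{KS} independently obtained approximate theorems for normal operators. An example in \cite[Section 1.1]{MR} shows that the closure in \eqref{eq:approx} cannot be dropped, and that paper ends with the problem of determining the nature of the obstructions.

One might hope that the obstructions are captured by a few further invariants, like the indices found by Kadison \cite{Kad} and Arveson \cite{Arv} in $\mathcal B(\mathcal H)$. We show that this is false for every masa in every separable II$_1$ factor. Whether a tuple is a diagonal can depend on the solvability of an arbitrary system of operator equations in the ambient factor.

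\begin{remark}[Conventions]
Apart from ultrapowers, all factors have separable predual. Embeddings are unital and normal, and $\RR$ is the hyperfinite II$_1$ factor. A \emph{coordinate} on a masa $\A$ is a hermitian generator $a$ of $\A$ that is uniformly distributed on $[0,1]$. Every masa of a II$_1$ factor has one. A bounded Borel function $F:[0,1]\to\mathbb R^n$ thus specifies a candidate diagonal $F(a)$ in all masas at once. Maps are applied to tuples entrywise.
\end{remark}

\begin{definition}
Let $\rho=(\rho_j)$ be a countable family of polynomials with real coefficients in noncommuting variables $x_1,x_2,\dots$. A \emph{solution} of $\rho$ in $\M$ is a sequence $u=(u_i)$ of unitaries in $\M$ with $\rho_j(u)=0$ for all $j$. It is \emph{stable} if it commutes with a copy of $\RR$ in $\M$.
\end{definition}

If $\M$ is McDuff, that is $\M\cong\M\vt\RR$, then $\rho$ has a stable solution as soon as it has a solution.

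\begin{theorem}[Universality]\label{thm:main}
There are a compactly supported probability measure $\nu$ on $\mathbb R^{18}$ and, for every family $\rho$, a bounded Borel function $F_\rho:[0,1]\to\mathbb R^{18}$ with the following property. Let $\M$ be a II$_1$ factor, let $\A\subset\M$ be a masa with coordinate $a$, and let $\bS$ be a commuting hermitian tuple in $\M$ with distribution $\nu$. Then $F_\rho(a)\prec\bS$, and
\[
F_\rho(a)\in E(\OO(\bS))\quad\Longleftrightarrow\quad \rho\text{ has a stable solution in }\M .
\]
If the polynomials in $\rho^t$ depend affinely on $t\in[0,1]^d$, then $t\mapsto F_{\rho^t}(a)$ can be chosen affine, and injective if $t\mapsto\rho^t$ is injective.
\end{theorem}

In the next three statements $\bS$ always has this distribution $\nu$.

\begin{theorem}[Diagonals and embeddings]\label{thm:embed}
For every II$_1$ factor $\N$ there is a function $F_\N$ such that, for every II$_1$ factor $\M$ and every masa of $\M$ with coordinate $a$, we have $F_\N(a)\prec\bS$ and
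\[
F_\N(a)\in E(\OO(\bS))\quad\Longleftrightarrow\quad \N\vt\RR\text{ embeds in }\M\text{ or in }\M^{\rm op}.
\]
\end{theorem}

The opposite algebra has to appear, because $\A\subset\M$ and $\A\subset\M^{\rm op}$ have the same diagonals. Taking $\N=\M$, or taking for $\N$ a counterexample to the Connes embedding problem \cite{MIP}, gives the following.

\begin{corollary}
Identify all masas with $L^\infty[0,1]$ by means of coordinates.
\begin{enumerate}
\item If $\M$ is McDuff and every diagonal of $\bS$ for a masa of $\M$ is also a diagonal for a given masa of a II$_1$ factor $\M_1$, then $\M$ embeds in $\M_1$ or in $\M_1^{\rm op}$.
\item There is a tuple that is a diagonal of $\bS$ for every masa of some II$_1$ factor, and for no masa of any II$_1$ factor that embeds in $\RR^\omega$.
\end{enumerate}
\end{corollary}

So the diagonals of one commuting tuple determine a McDuff factor up to mutual embeddings or anti-embeddings. If instead the masa is fixed, we can say exactly which sets occur as finite dimensional sections. Recall that the analytic sets are the continuous images of Polish spaces. They include all Borel sets, and some of them are not Borel \cite{Kec}.

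\begin{theorem}[Sections of the set of diagonals]\label{thm:analytic}
Let $\A$ be any masa in any II$_1$ factor $\M$. A set $Z\subset[0,1]^d$ is analytic if and only if there is an injective affine map $t\mapsto\bA(t)$ from $[0,1]^d$ to $\{\bA\in\A^{18}:\bA\prec\bS\}$ such that
\[
Z=\{t:\ \bA(t)\in E(\OO(\bS))\}.
\]
In particular $E(\OO(\bS))$ is not a Borel set, even for the norm topology.
\end{theorem}

Hence no countable list of inequalities, integrality conditions or other Borel conditions describes the diagonals, even if the list may depend on the masa. Finally, the difficulty is already present for data with a finite description.

\begin{theorem}[Undecidability]\label{thm:undec}
Fix a masa with coordinate $a$ in a II$_1$ factor that embeds in $\RR^\omega$. No algorithm decides whether $F(a)\in E(\OO(G(a)))$, given $F,G:[0,1]\to\mathbb R^{18}$ that are piecewise quadratic with finitely many rational breakpoints and with rational coefficients.
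\end{theorem}

By appending zeros, all these results hold for every $n\ge18$.

\subsection{Where the obstructions come from}

Suppose that a partition of unity $(P_p)$ lies in $\A$, and that $(Q_q)$ are the eigenprojections of a hermitian $H$. If each $P_p$ is to overlap only a few of the $Q_q$, then the diagonals of a few powers of $H$ prescribe all the numbers $\tau(P_pQ_q)$. This is the classical neighbourliness of the moment curve. It creates no obstruction, because such numbers can always be realized by commuting projections.

Two further variables change the situation. They force certain compressions $P_pQ_qP_p$ to commute with $\A$, and hence to equal their prescribed scalar diagonals. The equality case of the Cauchy-Schwarz inequality then spreads this rigidity to the other blocks that matter. These blocks become scalar multiples of isometries which need bear no relation to $\A$. The identities $Q_qQ_{q'}=0$ turn into equations between these isometries, and we can choose the equations freely.

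The use of maximality here extends the example in \cite[Section 1.1]{MR}. Arguments with the zero pattern of a unitary matrix appear in \cite{Arv} and \cite[Section 4.1]{MR}. In spirit, our theorems follow the universality theorem of Mn\"ev \cite{Mn} and the embedding theorem of Slofstra \cite{Slo}, although we use neither.

\subsection{Outline of the paper}

Section \ref{sec:flat} supplies the analytic tool needed to construct diagonals: any finite set of operators can be unitarily conjugated to have constant diagonals. Section \ref{sec:encode} translates systems of equations in isometries into Schur-Horn problems. Section \ref{sec:proofs} deduces the four theorems and closes with some remarks.

\section{Constant diagonals in type II$_1$ factors}\label{sec:flat}

Given projections $e,f\in\M$, an \emph{isometry from $e$ to $f$} is an element $V\in f\M e$ with $V^*V=e$. If $\tau(e)=\tau(f)$, then $VV^*=f$ automatically, and we call $V$ a unitary from $e$ to $f$.

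We use Lyapunov's theorem in the following form \cite{DWW}. Let $\mathcal B$ be a diffuse abelian von Neumann subalgebra of $e\M e$, let $\bX$ be a finite tuple in $\M$, and let $b_1,\dots,b_m\in\mathcal B$ be positive with $\sum b_i\le e$. Then there are mutually orthogonal projections $r_i\in\mathcal B$ with $\tau(r_i)=\tau(b_i)$ and $\tau(r_i\bX)=\tau(b_i\bX)$.

\begin{proposition}\label{prop:flat}
Let $\A$ be a masa in a II$_1$ factor $\M$ and let $\bX$ be a finite tuple in $\M$, not necessarily commuting. There is a unitary $U\in\M$ with $E(U\bX U^*)=\tau(\bX)1$.
\end{proposition}

The approximate statement is a case of Popa's asymptotic orthogonalization \cite{P17}. For a different exact result of this kind, concerning projections and subfactors, see Bisch and C\'aceres \cite{BC}. As in \cite{Rav,MR}, we build the solution on larger and larger corners. The next lemma is a variant of \cite[Remark 2.4]{P17}.

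\begin{lemma}\label{lem:free}
Let $\mathbf W(z)$ be a finite tuple of noncommutative polynomials in $z,z^*$ with coefficients in $\M$. Evaluate it at the canonical generator of $L(\mathbb Z)$ in the free product $\M*L(\mathbb Z)$, and let $\overline{\mathbf W}$ be the conditional expectation of the result onto $\M$. Then there are unitaries $z\in\M$ for which $E(\mathbf W(z))$ is arbitrarily close to $E(\overline{\mathbf W})$ in $\|\cdot\|_2$.
\end{lemma}

\begin{proof}
By Popa's theorem \cite{P95}, the ultrapower $\M^\omega$ contains a Haar unitary $z$ that is free from $\M$. Every entry $\xi$ of $\mathbf W(z)-\overline{\mathbf W}$ lies in $L^2(\M*L(\mathbb Z))\ominus L^2(\M)$. This is a multiple of the coarse $\M$-bimodule. Since $\A$ is diffuse, it has no nonzero $\A$-central vector. So the element of least norm in the closed convex hull of $\{b\xi b^*:b\in\A\text{ unitary}\}$ is $0$. The expectation onto $\A^\omega$ is constant on this hull, and therefore vanishes at $\xi$. Now represent $z$ by a sequence of unitaries in $\M$.
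\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
We may assume that $\bX=(X_1,\dots,X_d)$ consists of linearly independent hermitians of trace zero. For a hermitian tuple $\bY$ in $\A$, put $\|\bY\|_1=\tau(|\bY|)$, where $|\cdot|$ is the Euclidean length.

\smallskip\noindent\textbf{Step 1.} We find $\delta>0$ and a partition of unity $(e_k)_{k\ge1}$ with $\tau(e_k)=2^{-k}$ and $\tau(e_k\bX)=0$, such that the following holds.
\begin{itemize}
\item[(R)] Given finitely many $t_i\ge0$ with $\sum t_i\le\tau(e_k)/2$, and vectors $\beta_i\in\mathbb R^d$ with $|\beta_i|\le\delta$, there are mutually orthogonal projections $r_i\le e_k$ with $\tau(r_i)=t_i$ and $\tau(r_i\bX)=t_i\beta_i$.
\end{itemize}
Choose projections $g_1,\dots,g_d$ whose means $\tau(g_j\bX)/\tau(g_j)$ are linearly independent. By Lyapunov's theorem we can shrink them, without changing the means, until all ratios $\tau(g_j)/\tau(g_{j+1})$ are as small as we like. The projections $g_j\wedge(g_1\vee\dots\vee g_{j-1})^\perp$ are mutually orthogonal, and each is almost all of the corresponding $g_j$. So their means are still independent.

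Let $\mathcal B$ be a masa containing these projections, and put $\mathbf B=E_{\mathcal B}(\bX)$. The entries of $\mathbf B$ are linearly independent, so the matrix $C=(\tau(B_iB_j))$ is invertible. By Lyapunov's theorem, choose $(e_k)$ in $\mathcal B$ so that $\mathbf B$ has mean zero and covariance $C$ on each $e_k$. Choose $\delta$ so that $\|\langle C^{-1}\beta,\mathbf B\rangle\|\le1$ for $|\beta|\le\delta$. Then (R) follows by applying Lyapunov's theorem to
\[
b_i=\frac{t_i}{\tau(e_k)}\bigl(1+\langle C^{-1}\beta_i,\mathbf B\rangle\bigr)e_k .
\]
After conjugating $\bX$ and the $e_k$ by one unitary, we may assume that all $e_k$ lie in $\A$.

\smallskip\noindent\textbf{Step 2.} Put $f_k=e_1+\dots+e_k$, with $f_0=0$, and $U_0=1$. We construct unitaries $U_k\in f_k\M f_k+(1-f_k)$ such that $\bX_k=U_k\bX U_k^*$ satisfies
\begin{equation}\label{eq:induct}
\|E(\bX_k)f_k\|_1\le\delta\,2^{-k-2},\qquad \|U_k-U_{k-1}\|_2\le4\cdot2^{-k/2}.
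\end{equation}
Suppose that $U_k$ is given. Write $f=f_k$, $e=e_{k+1}$ and $\bY=E(\bX_k)f$, and note that $e\bX_ke=e\bX e$. Fix $\varepsilon>0$. Choose a finite partition $(p_i)$ of $f$ in $\A$ such that the means $y_i=\tau(\bY p_i)/\tau(p_i)$ satisfy $\|\bY-\sum y_ip_i\|_1<\varepsilon$. Put
\[
\theta_i=\frac{|y_i|}{|y_i|+\delta},\qquad \beta_i=-\delta\frac{y_i}{|y_i|},
\]
with $\beta_i=0$ if $y_i=0$. Then $(1-\theta_i)y_i+\theta_i\beta_i=0$ and $\sum\theta_i\tau(p_i)\le\|\bY\|_1/\delta\le\tau(e)/2$.

Take $r_i\le e$ from (R), with $t_i=\theta_i\tau(p_i)$. Let $v_i$ be an isometry from $r_i$ to $p_i$, and put $h_i=p_i-v_iv_i^*$. Given unitaries $z_i\in p_i\M p_i$, let $u$ be the self-adjoint unitary that exchanges each $r_i$ with the range of $z_iv_i$ by means of $z_iv_i$, and is the identity elsewhere. Then $p_iu=z_ih_iz_i^*+z_iv_i$. Dropping the index $i$, we get
\[
pu\bX_kup=zhz^*(p\bX_kp)zhz^*+z(v\bX_kv^*)z^*+2\operatorname{Re}\bigl(z(v\bX_kp)zhz^*\bigr).
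\]
Apply Lemma \ref{lem:free} in the factor $p\M p$. In the free product, the first two terms have expectations
\[
(1-\theta)^2p\bX_kp+\theta(1-\theta)y\,p\qquad\text{and}\qquad\theta\beta\,p .
\]
The third has expectation zero, since it changes sign under $z\mapsto-z$. Applying $E$ to the sum gives $(1-\theta)^2(\bY-y)p$. So we can choose the $z_i$ such that $\bX'=u\bX_ku$ satisfies $\|E(\bX')f\|_1<\varepsilon$.

Since $\tau(\bX'(f+e))=0$, we also have $|\tau(\bX'e)|<\varepsilon$. Lemma \ref{lem:free}, applied to $z(e\bX'e)z^*$ in $e\M e$, gives a unitary $u'\in e\M e+(1-e)$ with $\|E(u'\bX'u'^*)e\|_1<\varepsilon$. This conjugation does not alter the corner $f$. Both $u-1$ and $u'-1$ are supported on projections of trace at most $\tau(e)$. Hence $U_{k+1}=u'uU_k$ satisfies \eqref{eq:induct} when $\varepsilon$ is small.

\smallskip\noindent\textbf{Step 3.} By \eqref{eq:induct}, the $U_k$ converge in $\|\cdot\|_2$ to a unitary $U$. Since $\tau(f_k)\to1$, we have $E(U\bX U^*)=0$.
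\end{proof}

\section{Operator equations as Schur-Horn problems}\label{sec:encode}

Throughout this section $\A\subset\M$ is a masa with coordinate $a$. None of the combinatorial constructions depends on $\M$, $\A$ or $a$.

\subsection{Patterns: two families of projections}

\begin{definition}
A \emph{pattern} consists of a countable set of \emph{rows} $p$, some of which are called \emph{seeds}, a countable set of \emph{columns} $q$, positive \emph{sizes} $s(p)$ and $s(q)$, and \emph{weights} $w_{pq}\ge0$. We say that $p$ \emph{meets} $q$ if $w_{pq}>0$. We require the following.
\begin{enumerate}
\item $\sum_ps(p)=1$, and $s(q)\le s(p)$ whenever $p$ meets $q$.
\item Each row meets at most $8$ columns, and $\sum_qw_{pq}\le1$.
\item Each column meets finitely many rows, and $\sum_pw_{pq}=1$. Exactly one of these rows is a seed, and it has the same size as the column.
\end{enumerate}
A \emph{weak realization} in $\M$ consists of a partition of unity $(P_p)$ and mutually orthogonal projections $(Q_q)$ with
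\[
\tau(P_p)=s(p),\qquad\tau(Q_q)=s(q),\qquad\tau(P_pQ_q)=w_{pq}s(q),
\]
such that
\begin{equation}\label{eq:locked}
Q_qP_pQ_q=w_{pq}Q_q
\end{equation}
whenever $p$ is a seed. We call the entry $(p,q)$ \emph{locked} if \eqref{eq:locked} holds. The realization is \emph{strong} if all entries are locked.
\end{definition}

If $w_{pq}=0$, then $P_pQ_q=0$. If $w_{pq}>0$, the entry is locked exactly when $w_{pq}^{-1/2}P_pQ_q$ is an isometry from $Q_q$ to $P_p$.

We attach a Schur-Horn problem to a pattern. Choose distinct numbers $\lambda_q\in(0,1]$. Let $(H,L)$ be a pair of random variables such that, with probability $s(q)$, $H=\lambda_q$ and $L$ is uniform on $[0,1]$. With the remaining probability, $H=L=0$. This makes sense because $\sum_qs(q)=\sum_{p,q}w_{pq}s(q)\le1$. Let $\nu$ be the distribution of
\begin{equation}\label{eq:tuple}
(H,H^2,\dots,H^{16},L,L^2).
\end{equation}
Cut $[0,1]$, up to a null set, into intervals $I_p$ of length $s(p)$. Let $\theta_p:I_p\to[0,1]$ be the increasing affine bijection. Put $m_{pq}=w_{pq}s(q)/s(p)$ and $m_p=\sum_qm_{pq}\le1$. Define $F$ on $I_p$ by
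\begin{gather*}
F_j=\sum_qm_{pq}\lambda_q^j\quad(1\le j\le16),\\
(F_{17},F_{18})=\begin{cases}m_p\,(\theta_p,\theta_p^2)&\text{if $p$ is a seed},\\ m_p\,(\frac12,\frac13)&\text{otherwise}.\end{cases}
\end{gather*}
Note that $\nu$ does not depend on the weights, and that $F$ is linear in them. Given which rows meet which columns, $F$ determines the weights, by the invertibility of Vandermonde matrices.

\begin{proposition}\label{prop:pattern}
Let $\bS$ have distribution $\nu$.
\begin{enumerate}
\item $F(a)\prec\bS$.
\item If $F(a)\in E(\OO(\bS))$, then the pattern has a weak realization in $\M$.
\item If the pattern has a strong realization in $\M$, then $F(a)\in E(\OO(\bS))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Pick $x\in[0,1]$ uniformly, say $x\in I_p$. With probability $m_{pq}$ put $H=\lambda_q$, and let $L$ be $\theta_p(x)$ if $p$ is a seed and an independent uniform variable otherwise. With probability $1-m_p$ put $H=L=0$. Then \eqref{eq:tuple} has distribution $\nu$, and its conditional mean given $x$ is $F(x)$. Apply Jensen's inequality.

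For the rest of the proof put $P_p=1_{I_p}(a)$, and write $\theta_p$ also for $\theta_p(a)P_p$. This operator generates the masa $\A P_p$ of $P_p\M P_p$.

\smallskip
(2) Let $\bT\in\OO(\bS)$ satisfy $E(\bT)=F(a)$. Then $\bT$ has the form \eqref{eq:tuple} for commuting hermitians $H,L\in\M$ with the joint distribution described above. Put $Q_q=1_{\{\lambda_q\}}(H)$. We compare the measures
\[
\mu_p(B)=\tau(P_p1_B(H)),\qquad \mu_p'=s(p)\Bigl((1-m_p)\delta_0+\sum_qm_{pq}\delta_{\lambda_q}\Bigr).
\]
They have the same moments of orders $0,\dots,16$, and $\sum_p\mu_p=\sum_p\mu_p'$.

Suppose that $p$ meets $k\le8$ columns. Let $\pi_p(y)=y^{17-2k}\prod_q(y-\lambda_q)^2$, the product being over these columns. This polynomial is monic of degree $17$, is nonnegative on $[0,1]$, and vanishes on the support of $\mu_p'$. Hence
\[
\int y^{17}\,d(\mu_p-\mu_p')=\int\pi_p\,d\mu_p\ge0 .
\]
The left sides add up to zero over $p$. So $\mu_p$ is carried by the at most nine zeros of $\pi_p$, and $g(H)P_p$ depends only on the values of $g$ at these zeros. By Lagrange interpolation, $Q_qP_p=g(H)P_p$ for a polynomial $g$ of degree at most $8$. The prescribed diagonals of the powers of $H$ now give
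\begin{equation}\label{eq:EQ}
E(Q_q)P_p=m_{pq}P_p .
\end{equation}
In particular $\tau(P_pQ_q)=w_{pq}s(q)$.

Let $p$ be a seed, and put $Q=\sum_qQ_q$, so that $QL=L$. Then
\[
\|LP_p-Q\theta_p\|_2^2=\tau(L^2P_p)-2\tau(L\theta_p)+\tau(Q\theta_p^2)=(1-2+1)\,m_p\tau(\theta_p^2)=0 .
\]
Multiplying on the left by $P_pQ_q$ gives $P_pQ_qLP_p=(P_pQ_qP_p)\theta_p$. The left side is hermitian, so $P_pQ_qP_p$ commutes with $\theta_p$ and therefore lies in $\A$. If $p$ meets $q$, then $s(p)=s(q)$, and \eqref{eq:EQ} gives $P_pQ_qP_p=w_{pq}P_p$. Thus $w_{pq}^{-1/2}Q_qP_p$ is a unitary from $P_p$ to $Q_q$, which implies \eqref{eq:locked}.

\smallskip
(3) After a unitary conjugation, the partition in the strong realization is $(P_p)$. For a column $q$ with seed $p$, let $V_q=w_{pq}^{-1/2}Q_qP_p$ and $L_q=V_q\theta_pV_q^*$. Put $H=\sum\lambda_qQ_q$ and $L=\sum L_q$, and let $\bT$ be the tuple \eqref{eq:tuple}. Since $V_q$ is a unitary from $P_p$ to $Q_q$, the tuple $\bT$ has distribution $\nu$.

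If $p$ is a seed, then $P_pQ_qP_p=w_{pq}P_p$ and $P_pL_q^jP_p=w_{pq}\theta_p^j$ for $j=1,2$. So $P_p\bT P_p=F(a)P_p$, and we put $U_p=P_p$.

If $p$ is not a seed, then \eqref{eq:locked} gives $\tau(P_pL_q^j)=w_{pq}s(q)/(j+1)$. So the normalized trace of $P_p\bT P_p$ is the constant value of $F$ on $I_p$. Proposition \ref{prop:flat} provides a unitary $U_p\in P_p\M P_p$ with $E(U_p\bT U_p^*)=F(a)P_p$.

The unitary $U=\sum_pU_p$ satisfies $E(U\bT U^*)=F(a)$.
\end{proof}

\subsection{Networks: locking the entries}

The next lemma bridges the gap between weak and strong realizations.

\begin{lemma}\label{lem:lock}
In a weak realization, suppose that two columns $q,q'$ have exactly two rows $p,p'$ in common, that $s(q)=s(q')=s(p)$, and that $w_{pq}w_{pq'}=w_{p'q}w_{p'q'}$. If $(p,q)$ and $(p,q')$ are locked, then so are $(p',q)$ and $(p',q')$.
\end{lemma}

\begin{proof}
Put $c=(w_{pq}w_{pq'})^{1/2}$. Then $Q_qP_pQ_{q'}=cV$ for a unitary $V$ from $Q_{q'}$ to $Q_q$. Since $Q_qQ_{q'}=0$, we get $Q_qP_{p'}Q_{q'}=-cV$. The operators $Y=P_{p'}Q_q$ and $Y'=-P_{p'}Q_{q'}V^*$ thus satisfy $Y^*Y'=cQ_q$. Hence
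\[
\tau(Y^*Y')=c\,s(q)=\|Y\|_2\|Y'\|_2 ,
\]
and $Y'$ is a positive multiple of $Y$. It follows that $Y^*Y$ is a multiple of $Q_q$, and the trace identifies the multiple as $w_{p'q}$. The other entry is treated symmetrically.
\end{proof}

\begin{definition}
A \emph{network} consists of countably many rows and columns with positive sizes, a relation ``$p$ meets $q$'', a weight $c_p>0$ for each row, and a set of \emph{marked} pairs of distinct columns. We require that $\sum_ps(p)<\infty$, that each row meets at most $4$ columns, none of them larger than the row, and that each column meets a finite, nonzero number of rows.

A \emph{solution at scale $\kappa>0$} consists of projections $e_p,e_q\in\M$ of traces $\kappa s(p),\kappa s(q)$ and, whenever $p$ meets $q$, an isometry $V_{pq}$ from $e_q$ to $e_p$, such that
\begin{equation}\label{eq:network}
\sum_{p\text{ meets }q\text{ and }q'}c_p\,V_{pq}^*V_{pq'}=0\qquad\text{for each marked pair }\{q,q'\}.
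\end{equation}
\end{definition}

\begin{proposition}\label{prop:network}
To each network one can attach a pattern and a number $\kappa>0$ such that, in every II$_1$ factor, the following are equivalent:
\begin{enumerate}
\item the network has a solution at scale $\kappa$;
\item the pattern has a strong realization;
\item the pattern has a weak realization.
\end{enumerate}
Of the attached data, only the weights $w_{pq}$ depend on the $c_p$. If the $c_p$ are affine functions of $t\in[0,1]^d$, then the $w_{pq}$ can be chosen to be affine functions of $t$ that determine the $c_p$.
\end{proposition}

\begin{proof}
\textbf{Construction.} Give each entry $(p,q)$ of the network the provisional weight $c_p$. We enlarge the network in three stages.

First, let $q$ be a column of the network, meeting rows $p_1,\dots,p_D$ of weights $c_1,\dots,c_D$. Add columns $f_1,\dots,f_D$ and $g_0,\dots,g_D$, seeds $o_0,\dots,o_D$, and rows $r_1,\dots,r_D$, all of size $s(q)$. The new entries are listed below, for $1\le i\le D$. An entry displayed as $\pm\sqrt w$ has provisional weight $w$; the signs will be used later.
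\[
\begin{array}{c|l}
\text{row}&\text{new entries}\\\hline
o_0& q:\ 1,\qquad g_0:\ 1\\
o_i& f_i:\ \sqrt{c_i},\qquad g_i:\ -1\\
r_i& q:\ 1,\qquad g_{i-1}:\ -1,\qquad g_i:\ 1,\qquad f_i:\ \sqrt{c_i}\\
p_i& f_i:\ -1
\end{array}
\]
Do this for every column of the network. Now every column meets exactly one seed, and every row meets at most $8$ columns. We call the following pairs of columns \emph{tight}:
\[
\begin{array}{c|cccc}
\text{pair}&\{q,g_0\}&\{f_i,g_i\}&\{q,g_i\},\ 1\le i<D&\{q,f_i\}\\\hline
\text{common rows}&o_0,\,r_1&o_i,\,r_i&r_i,\,r_{i+1}&r_i,\,p_i
\end{array}
\]
For each tight pair, the product of the two weights is the same in both common rows.

Second, let $\{q,q'\}$ be any pair of columns, old or new, that has a common row and is neither marked nor tight. Add a row of size $s(q)+s(q')$ that meets only $q$ and $q'$. Give both of its entries a weight $C_{qq'}$ that is at least $\sum_p(w_{pq}w_{pq'})^{1/2}$, the sum being over the earlier rows.

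Third, multiply all weights in each column $q$ by a number $\varepsilon_q>0$ so small that their sum is at most $1/8$. Add a row of size $s(q)$ that meets only $q$, with the weight that brings this sum to $1$.

At each stage every column meets finitely many rows. Also, the total size of the rows grows by a bounded factor, because a row meets at most $8$ columns and none is larger than the row. Multiply all sizes by the number $\kappa$ that makes the total equal to $1$. The result is a pattern. When there is a parameter $t$, choose $C_{qq'}$ and $\varepsilon_q$ independent of $t$. This gives the last two assertions.

\smallskip\noindent\textbf{$(3)\Rightarrow(1)$.} The entries in seeds are locked. Apply Lemma \ref{lem:lock} to the tight pairs, in the order listed and with $i$ increasing. This locks $(r_1,q)$, then all $(r_i,f_i)$ and $(r_i,g_i)$, then all $(r_i,q)$, and finally all $(p_i,q)$. So $V_{pq}=(\varepsilon_qc_p)^{-1/2}P_pQ_q$ is an isometry for every entry of the original network. A marked pair has acquired no new common row. Therefore \eqref{eq:network} follows from $\sum_pQ_qP_pQ_{q'}=0$.

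\smallskip\noindent\textbf{$(1)\Rightarrow(2)$.} We extend the solution to isometries $V_{pq}$ for all entries of the pattern, in such a way that
\begin{equation}\label{eq:orth}
\sum_p(w_{pq}w_{pq'})^{1/2}V_{pq}^*V_{pq'}=0\qquad(q\ne q').
\end{equation}
The factors $\varepsilon_q$ do not affect this condition, so we use the provisional weights. For marked pairs it is \eqref{eq:network}.

Represent all rows and columns added to $q$ in the first stage by $e_q$. Let the entries in $o_i$ and $r_i$ be $\pm e_q$, with the signs in the table, and put $V_{p_if_i}=-V_{p_iq}$. Then \eqref{eq:orth} holds for tight pairs.

For a pair treated in the second stage, the sum over the earlier rows equals $-C_{qq'}Y$ for a contraction $Y\in e_q\M e_{q'}$. Identify the projection of the new row with $e_q\oplus e_{q'}$, and use the isometries
\[
\begin{pmatrix}e_q\\0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}Y\\(e_{q'}-Y^*Y)^{1/2}\end{pmatrix}.
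\]
This gives \eqref{eq:orth}. In the rows of the third stage any isometries will do.

The traces of the row projections add up to $1$, so we may move them by partial isometries onto a partition of unity $(P_p)$. With the final weights, put $W_q=\sum_pw_{pq}^{1/2}V_{pq}$. Then $W_q^*W_q=e_q$, $W_q^*W_{q'}=0$ for $q\ne q'$, and $W_q^*P_pW_q=w_{pq}e_q$. Hence the projections $Q_q=W_qW_q^*$ give a strong realization.

The implication $(2)\Rightarrow(3)$ is trivial.
\end{proof}

\subsection{Systems of isometries}

\begin{definition}
A \emph{system} consists of a countable directed graph and a countable set of relations. Loops and parallel arrows are allowed. Each vertex $v$ has a size $s(v)>0$, and $s(v)\le s(w)$ for every arrow $v\to w$. A \emph{relation} is a finite formal expression $\sum_jc_j\gamma_j$, where the $c_j$ are nonzero reals and the $\gamma_j$ are paths of positive length with a common source and a common target. Repetitions are allowed. Its \emph{cost} is the total length of its paths times the size of the target. We require that the total cost is finite, and that each vertex and each arrow occurs in a finite, nonzero number of relations.

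A \emph{solution at scale $\kappa$} consists of projections $e_v\in\M$ of trace $\kappa s(v)$ and an isometry $U_\alpha$ from $e_v$ to $e_w$ for each arrow $\alpha:v\to w$, such that $\sum_jc_jU_{\gamma_j}=0$ for each relation. Here $U_\gamma$ is the product of the isometries along $\gamma$.
\end{definition}

\begin{theorem}\label{thm:system}
To each system one can attach a measure $\nu$ on $\mathbb R^{18}$, a function $F$, and a number $\kappa>0$ with $\kappa s(v)\le1$ for all $v$, such that the following holds. For every masa $\A\subset\M$ with coordinate $a$ and every $\bS$ with distribution $\nu$, we have $F(a)\prec\bS$, and $F(a)\in E(\OO(\bS))$ if and only if the system has a solution at scale $\kappa$ in $\M$.

The data $\nu$ and $\kappa$ depend on the coefficients $c_j$ only through their signs. If the coefficients are nowhere vanishing affine functions of $t\in[0,1]^d$, then $F$ can be chosen affine in $t$, and it determines the coefficients.
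\end{theorem}

\begin{proof}
By Propositions \ref{prop:pattern} and \ref{prop:network}, it is enough to construct a network that is solvable at the same scales as the system, with weights that are positive linear combinations of the $|c_j|$ and $1$, each $|c_j|$ being one of them.

Replace each loop by a path of length two through a new vertex of the same size. Then replace each occurrence of an arrow $\alpha$ in a relation by a new parallel arrow $\alpha'$, and add the relation $\alpha-\alpha'$. These changes preserve solvability and multiply the cost by a bounded factor. So we may assume that there are no loops and that no arrow occurs twice in one relation.

\smallskip\noindent\textbf{The network.} Take a column for each vertex, of the same size, and a column for each arrow, of the size of its source. For each relation, with source $v$ and target $w$, take three further columns: $h$ and $h^-$ of size $s(v)$, and $h^+$ of size $s(w)$.

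Let the path $\gamma_j$ of this relation pass through the vertices $v=v_0,\dots,v_l=w$ along the arrows $\alpha_1,\dots,\alpha_l$. Put $\alpha_0=h^-$ and $\alpha_{l+1}=h^+$. For $0\le i\le l$, take a row of size $s(v_i)$ and weight $|c_j|$ that meets the four columns
\[
v_i,\qquad \alpha_i,\qquad \alpha_{i+1},\qquad h .
\]
We call the rows with $i=0$ initial and those with $i=l$ final.

To \emph{tie} two columns $q,q'$ with $s(q')\le s(q)$, we mark the pair and add a row $p_0$ of size $s(q)$ that meets only $q$ and $q'$. Its weight is the sum of the weights of their other common rows. Put $Z_p=V_{pq}^*V_{pq'}$. Then $Z_{p_0}$ is an isometry from $e_{q'}$ to $e_q$, and \eqref{eq:network} says that $-Z_{p_0}$ is a convex combination of the other $Z_p$. These are contractions, so $\|Z_p\|_2\le\|Z_{p_0}\|_2$. By strict convexity they all equal $-Z_{p_0}$. Thus a tie expresses exactly that the $Z_p$, $p\neq p_0$, are one and the same isometry.

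We impose the following.
\begin{itemize}
\item[(a)] Tie each arrow to its source and to its target.
\item[(b)] For each relation, tie $h^-$ to $v$, tie $h^+$ to $w$, and tie $h$ to $h^-$.
\item[(c)] Tie $h$ to each arrow of the relation, with one exception. If $c_j<0$, the pair formed by $h$ and the first arrow of $\gamma_j$ is only marked.
\item[(d)] Mark the pair $\{h,h^+\}$.
\end{itemize}
Before tying, the rows have finite total size, because the cost is finite. Each of them accounts for at most six ties, whose rows are no larger than it. So we have a network.

\smallskip\noindent\textbf{From the network to the system.} Consider a solution of the network. In a row attached to the vertex $v_i$, the entry in the column $v_i$ is a unitary. We use it to identify the projection of that row with $e_{v_i}$.

By (a), the column of an arrow $\alpha$ has the same entry $A_\alpha$ in all rows attached to its source, and the same entry $B_\alpha$ in all rows attached to its target. Here $A_\alpha$ is a unitary and $B_\alpha$ is an isometry. Put $U_\alpha=B_\alpha A_\alpha^*$. By (b), the column $h$ has the same unitary entry $X_0$ in all initial rows of its relation, and $h^+$ has the same unitary entry $B$ in all final rows.

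Let $X_0,\dots,X_l$ be the entries of $h$ along $\gamma_j$. By (c),
\[
B_{\alpha_i}^*X_i=\pm A_{\alpha_i}^*X_{i-1},
\]
with the minus sign only when $i=1$ and $c_j<0$. The right side is an isometry, and so is $X_i$. Hence the range of $X_i$ lies in that of $B_{\alpha_i}$, and $X_i=\pm U_{\alpha_i}X_{i-1}$. It follows that $X_l=\operatorname{sgn}(c_j)U_{\gamma_j}X_0$. Condition (d) now reads $B^*\bigl(\sum_jc_jU_{\gamma_j}\bigr)X_0=0$, which is the required relation.

\smallskip\noindent\textbf{From the system to the network.} Given the $U_\alpha$, represent each row and column by the projection of the vertex from which it takes its size. Let $B_\alpha=U_\alpha$, and let $X_i=\operatorname{sgn}(c_j)U_{\alpha_i}\cdots U_{\alpha_1}$ for $i\ge1$. Let the remaining entries in the rows along the paths be identities. Then all ties can be completed, and the other marked pairs satisfy \eqref{eq:network}.
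\end{proof}

\section{The structure of the set of diagonals}\label{sec:proofs}

\begin{remark}\label{rem:corner}
Suppose that a von Neumann algebra embeds in a corner $e\M e$, commuting with a copy of $\RR$. Then it does so in every nonzero corner $f\M f$. Indeed, choose $m$ with $\tau(f)/m\le\tau(e)$, cut by a projection of $\RR$ of trace $\tau(f)/m$, and take the direct sum of $m$ copies. In particular, stable solutions can be moved from one corner to any other.
\end{remark}

\subsection{Universality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use a tower of smaller and smaller corners, so that infinitely many relations can be imposed at finite cost.

Let $W_1,W_2,\dots$ list the finite nonempty sets of nonempty words in $x_1,x_2,\dots$, each set infinitely often. After multiplying the polynomials of $\rho$ by $x_1$, rescaling them and inserting zero polynomials, we may assume that
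\[
\rho_j=\sum_{m\in W_j}c_{j,m}\,m,\qquad|c_{j,m}|\le1 .
\]
For an affine family this can be done simultaneously for all $t$.

Take vertices $v_k$ of size $2^{-k}$, for $k\ge1$. At $v_k$ take loops $z_k$ and $u_{1,k},\dots,u_{k,k}$, and take two arrows $\iota_k^\pm:v_{k+1}\to v_k$. Impose the relations
\begin{equation}\label{eq:tower}
z_k\iota_k^\pm=\pm\iota_k^\pm,\qquad u_{i,k}\,\iota_k^\pm=\iota_k^\pm\,u_{i,k+1}\quad(i\le k).
\end{equation}
Their total cost is finite. Next, for each $j$, impose at a vertex $v_{k_j}$ the relation
\[
\sum_{m\in W_j}(2+c_{j,m})\,m-\sum_{m\in W_j}2\,m ,
\]
with $x_i$ replaced by $u_{i,k_j}$. Here $k_1<k_2<\cdots$ are chosen so large that these loops exist and the $j$th relation costs at most $2^{-j}$.

The graph, sizes, paths and signs of this system do not depend on $\rho$. So Theorem \ref{thm:system} gives a fixed $\nu$, a fixed $\kappa$, and functions $F_\rho$ with the stated dependence on parameters. It remains to show that the system is solvable at scale $\kappa$ exactly when $\rho$ has a stable solution.

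Consider a solution of the system, with projections $e_k$, and denote each isometry by the name of its arrow. Since $z_k$ is a unitary on $e_k$, the ranges of $\iota_k^+$ and $\iota_k^-$ are orthogonal. By comparing traces, they add up to $e_k$. For $\sigma\in\{+,-\}^{k-1}$ put $\iota_\sigma=\iota_1^{\sigma_1}\cdots\iota_{k-1}^{\sigma_{k-1}}$. The elements $\iota_\sigma\iota_{\sigma'}^*$ are the matrix units of an increasing sequence of matrix algebras, which generate a copy of $\RR$ in $e_1\M e_1$. By \eqref{eq:tower}, the unitary
\[
u_i=\sum_{\sigma\in\{+,-\}^{k-1}}\iota_\sigma u_{i,k}\iota_\sigma^*\ \in e_1\M e_1
\]
is independent of $k\ge i$. It therefore commutes with this copy of $\RR$. Taking $k=k_j$ shows that $\rho_j(u)=0$. By Remark \ref{rem:corner}, $\rho$ has a stable solution in $\M$.

Conversely, move a stable solution $(u_i)$ to a corner $e_1\M e_1$ with $\tau(e_1)=\kappa/2$. In the commuting copy of $\RR$, choose projections $e_1\ge e_2\ge\cdots$ with $\tau(e_{k+1})=\tau(e_k)/2$, and unitaries $\iota_k^-$ from $e_{k+1}$ to $e_k-e_{k+1}$. Together with $\iota_k^+=e_{k+1}$, $z_k=2e_{k+1}-e_k$ and $u_{i,k}=u_ie_k$, these solve the system.
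\end{proof}

\subsection{Embeddings}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Choose a countable group $G$ of unitaries that generates $\N$, contains the scalar $i$, and has the following two properties. Here $D$ denotes the rational span of $G$.
\begin{itemize}
\item[(a)] Every contraction in $D$ is the mean of two elements of $G$.
\item[(b)] For $g\in G$, the scalar $\tau(g)$ lies in the norm closed convex hull of $\{hgh^{-1}:h\in G\}$.
\end{itemize}
Such a group is obtained by countably many enlargements. For (a), use that a contraction in a finite von Neumann algebra is the mean of two unitaries. For (b), use Dixmier's averaging theorem.

Let $\rho$ have variables $x_g$, $g\in G$. Let it consist of all $x_gx_h-x_{gh}$, and of all finite sums $\sum c_gx_g$ with rational coefficients for which $\sum c_gg=0$ in $\N$. Put $F_\N=F_\rho$. Since the coefficients are real, an embedding of $\N\vt\RR$ in $\M$ or in $\M^{\rm op}$ gives a stable solution in $\M$.

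Conversely, let $(u_g)$ be a stable solution. The unitary $u_i$ commutes with all $u_g$ and has square $-1$. Let $e$ be a nonzero eigenprojection of $u_i$. The map $g\mapsto u_ge$ extends to a $\mathbb Q$-linear $*$-homomorphism $\pi:D\to e\M e$ with $\pi(i)=\pm ie$. By (a), $\pi$ is contractive. So it extends to a linear or conjugate linear $*$-homomorphism on the C$^*$-algebra generated by $G$. By (b), it preserves the normalized trace, up to complex conjugation in the second case.

We obtain an embedding of $\N$ or $\N^{\rm op}$ in $e\M e$ that commutes with $\RR e$. By Remark \ref{rem:corner} we may take $e=1$. Commuting subfactors of a II$_1$ factor generate their tensor product. Hence $\N\vt\RR$ embeds in $\M$ or $\M^{\rm op}$, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\subsection{Sections}

Theorem \ref{thm:analytic} rests on a failure of compactness in every separable factor. The following lemma uses the argument by which Ozawa \cite{Oz} showed that there is no universal separable II$_1$ factor.

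\begin{lemma}\label{lem:hard}
For every II$_1$ factor $\M$ there is a sequence $\sigma_1,\sigma_2,\dots$ of real noncommutative polynomials that has no solution in $\M$, although each finite part of it has a solution in unitary matrices.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by the elementary $3\times3$ matrices over the free algebra $(\mathbb Z/2)\langle x,y\rangle$. It has property (T) by a theorem of Ershov and Jaikin-Zapirain \cite{EJ}. Let $g_k$ be the elementary matrix with $xy^kx$ in position $(1,2)$. For $J\subset\mathbb N$, consider the following equations in unitaries $u_g$ and $v_k$:
\[
u_gu_h=u_{gh}\ \ (g,h\in\Gamma),\qquad u_{g_k}=1\ \ (k\in J),\qquad v_ku_{g_k}=-u_{g_k}v_k\ \ (k\notin J).
\]
Divide the free algebra by the ideal generated by the $xy^kx$, $k\in J$, and all words longer than $m$. This gives a finite quotient of $\Gamma$ in which $g_k$ is trivial for $k\in J$, and has order two for $k\notin J$ with $k+2\le m$. In the regular representation, an element of order two is a symmetry of trace zero, so it anticommutes with some unitary. Thus every finite part of the equations has a matrix solution.

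Suppose that for every $J$ there were a solution $u^J$ in $\M$. Since $L^2(\M)$ is separable, there are $J\ne J'$ for which $u^J$ and $u^{J'}$ are as close as we like, in $\|\cdot\|_2$, on a finite Kazhdan set. Then $1$ lies within $1/2$ of an invariant vector of the representation $\xi\mapsto u_g^J\xi(u^{J'}_g)^*$ on $L^2(\M)$. So $\|u_g^J-u_g^{J'}\|_2\le1$ for all $g\in\Gamma$. But if $k$ lies in exactly one of $J$ and $J'$, then one of $u^J_{g_k}$ and $u^{J'}_{g_k}$ is $1$ and the other has trace zero. Their distance is $\sqrt2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
The set $\OO(\bS)$ is a Polish space for $\|\cdot\|_2$, and $\{(t,\bT):E(\bT)=\bA(t)\}$ is closed in $[0,1]^d\times\OO(\bS)$. So every section is analytic.

For the converse, suppose first that $Z$ is nonempty, and write $Z=\varphi(\mathbb N^{\mathbb N})$ with $\varphi$ continuous. For a finite sequence $s$ of positive integers, let $K_s$ be the smallest closed box containing $\varphi(\zeta)$ for all infinite sequences $\zeta$ that begin with $s$. By continuity, $t\in Z$ if and only if there is a $\zeta$ such that $t\in K_s$ for every initial segment $s$ of $\zeta$. The box $K_s$ is given by $2d$ inequalities $\ell(t)\le0$, where $\ell(t)=\pm(t_i-c)$ with $c\in[0,1]$. Let $\Lambda_s$ be the set of these functions $\ell$.

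Take $(\sigma_j)$ from Lemma \ref{lem:hard}. Our unknowns are, for each $s$, a projection $b_s$, a sequence $y^s$ of unitaries, and unitaries $v_{s,\ell},v'_{s,\ell}$ for $\ell\in\Lambda_s$. A projection is encoded as $(1+x)/2$ with $x$ unitary and $x^2=1$. Write $sj$ for the sequence $s$ followed by $j$. Let $\rho^t$ express the following:
\begin{itemize}
\item[(a)] $b_\emptyset=1$, and $b_{s1},b_{s2},\dots$ are mutually orthogonal subprojections of $b_s$;
\item[(b)] the entries of $y^s$ commute with $b_s$ and with all $b_{sj}$;
\item[(c)] $\bigl(b_s-\sum_{i<j}b_{si}\bigr)\,\sigma_j(y^s)=0$ for all $j$;
\item[(d)] $b_s\,\bigl(2+\ell(t)-v_{s,\ell}-v'_{s,\ell}\bigr)=0$ for $\ell\in\Lambda_s$.
\end{itemize}
The map $t\mapsto\rho^t$ is affine and injective. By Theorem \ref{thm:main}, it suffices to show that $\rho^t$ has a stable solution in $\M$ exactly when $t\in Z$.

Let $t=\varphi(\zeta)$. Put $b_s=1$ if $s$ is an initial segment of $\zeta$, and $b_s=0$ otherwise. For each $s$, condition (c) then involves only finitely many $\sigma_j$, so it can be met by matrices, and hence inside $\RR$. When $b_s=1$ we have $2+\ell(t)\in[1,2]$, so (d) can be met by scalars. As $\RR\vt\RR$ embeds in $\M$, we obtain a stable solution.

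Conversely, consider a stable solution. The projection $e=b_s-\sum_jb_{sj}$ commutes with $y^s$ and with the copy of $\RR$. By (c), $y^se$ solves every $\sigma_j$ in $e\M e$. So $e=0$, by Remark \ref{rem:corner} and the choice of $(\sigma_j)$. Hence whenever $b_s\ne0$, some $b_{sj}$ is nonzero. Starting from $b_\emptyset=1$, we find $\zeta$ such that $b_s\neq0$ for all its initial segments $s$. For these $s$, condition (d) gives $|2+\ell(t)|\le2$, so $t\in K_s$. Thus $t\in Z$.

If $Z$ is empty, add the equation $1=0$ to any of the families above. Finally, the preimage of a Borel set under a continuous map is Borel, while $[0,1]$ has analytic subsets that are not Borel. This proves the last assertion.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
We use the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP} in its synchronous form; see \cite{KPS} for the passage between strategies and traces. It assigns to each Turing machine, computably, a finite set of equations in projections, of the forms $\sum_ie_{x,i}=1$ and $e_{x,i}e_{y,j}=0$. These have a matrix solution if the machine halts, and no solution in $\RR^\omega$ otherwise.

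Every corner of $\M$ contains all matrix algebras and embeds in $\RR^\omega$. So in any given corner, the equations are solvable exactly when the machine halts. Rewrite them in terms of symmetries and multiply by one of the variables to remove constant terms. This gives a finite system with one vertex and rational coefficients.

For a finite system, all constructions in Section \ref{sec:encode} are finite and effective, and all choices can be made rational. The resulting $F$ is piecewise quadratic with rational data. The measure $\nu$ is the distribution of $G(a)$, where $G$ is the tuple \eqref{eq:tuple} formed from a step function $H$ and a piecewise affine function $L$, again with rational data. By Theorem \ref{thm:system}, $F(a)\in E(\OO(G(a)))$ if and only if the machine halts.
\end{proof}

\medskip

We close with two limitations. First, the number $18$ comes from rows meeting eight columns and has not been optimized. Our theorems say nothing about $2\le n\le17$, and it would be interesting to find the least $n$ for which the set of diagonals can fail to be Borel. Second, the factor $\RR$ in Theorem \ref{thm:embed} is the price of imposing infinitely many relations. It can be omitted when $\N$ or $\M$ is McDuff, and Theorem \ref{thm:system} needs no such factor for finite systems. We do not know whether the diagonals detect the embeddability of $\N$ itself in general.

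\begin{thebibliography}{99}

\bibitem{AM} M. Argerami and P. Massey, \emph{The local form of doubly stochastic maps and joint majorization in II$_1$ factors}, Integral Equations Operator Theory 61 (2008).

\bibitem{Arv} W. Arveson, \emph{Diagonals of normal operators with finite spectrum}, Proc. Natl. Acad. Sci. USA 104 (2007).

\bibitem{AK} W. Arveson and R. V. Kadison, \emph{Diagonals of self-adjoint operators}, Contemp. Math. 414 (2006), 247--263.

\bibitem{BC} D. Bisch and J. C\'aceres, \emph{The Carpenter property for subfactors of uniform infinite index}, arXiv:2611.02006.

\bibitem{DWW} A. Dvoretzky, A. Wald and J. Wolfowitz, \emph{Relations among certain ranges of vector measures}, Pacific J. Math. 1 (1951).

\bibitem{DFHS} K. Dykema, J. Fang, D. Hadwin and R. Smith, \emph{The carpenter and Schur-Horn problems for masas in finite factors}, Illinois J. Math. 56 (2012).

\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. 179 (2010).

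\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem{Kad} R. V. Kadison, \emph{The Pythagorean theorem I, II}, Proc. Natl. Acad. Sci. USA 99 (2002).

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KS} M. Kennedy and P. Skoufranis, \emph{The Schur-Horn problem for normal operators}, arXiv:1501.06457.

\bibitem{KPS} S.-J. Kim, V. Paulsen and C. Schafhauser, \emph{A synchronous game for binary constraint systems}, J. Math. Phys. 59 (2018).

\bibitem{MR} P. Massey and M. Ravichandran, \emph{Multivariable Schur-Horn theorems}, arXiv:1411.4457.

\bibitem{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988.

\bibitem{Oz} N. Ozawa, \emph{There is no separable universal II$_1$-factor}, Proc. Amer. Math. Soc. 132 (2004).

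\bibitem{P95} S. Popa, \emph{Free-independent sequences in type II$_1$ factors and related problems}, Ast\'erisque 232 (1995).

\bibitem{P17} S. Popa, \emph{Asymptotic orthogonalization of subalgebras in II$_1$ factors}, arXiv:1707.07317.

\bibitem{Rav} M. Ravichandran, \emph{The Schur-Horn theorem in von Neumann algebras}, arXiv:1209.0909.

\bibitem{Slo} W. Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. 33 (2020).

\end{thebibliography}

\end{document}
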